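\documentclass[12pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,tabularx,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\title{Kodaira dimension and Klein bottle Luttinger surgery:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Hao and Ning showed that Luttinger surgery along a Lagrangian Klein bottle can change the symplectic Kodaira dimension. We give a short proof of their theorem, with all of their numerical invariants and some additional ones. The manifolds before and after the surgery are each obtained from the elliptic surface $E(4)$ by one symplectic sum along a conic. The first contains an explicit exceptional sphere, and a mod-two intersection count shows that the second is spin.
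\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Luttinger surgery and Kodaira dimension}

Luttinger surgery \cite{Lut95,ADK03} cuts a neighborhood of a Lagrangian torus out of a symplectic four-manifold and puts it back with a twist, in such a way that the result is again symplectic. Auroux \cite{Aur05} asked whether two closed integral symplectic four-manifolds with the same numbers $c_1^2$, $c_2$, $c_1\cdot[\omega]$ and $[\omega]^2$ can always be connected by such surgeries. Iida \cite{Iid26} gave a negative answer, using the theorem of Ho and Li \cite{HL12} that these surgeries preserve the symplectic Kodaira dimension.

We recall the terminology. A symplectic form is {\bf integral} if its class comes from $H^2(X;\ZZ)$. An {\bf exceptional sphere} is an embedded symplectic sphere of square $-1$, and $(X,\omega)$ is {\bf minimal} if it contains none. Write $K=-c_1$ for the canonical class. The {\bf symplectic Kodaira dimension} $\kappa$ is defined on any minimal model \cite{Li06}. We need only two of its values: a minimal manifold with $K\cdot[\omega]>0$ has $\kappa=1$ if $K^2=0$, and $\kappa=2$ if $K^2>0$.

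\subsection{The Klein bottle case}

Nemirovski \cite{Nem09} and Shevchishin \cite{She09} carried the surgery over to Lagrangian Klein bottles. Dai, Hao and Ning \cite{DHN26} studied Auroux's question for this Klein bottle (KB) Luttinger surgery, in terms of the {\bf extended Auroux data}
\[
\widetilde{\mathcal A}(X,\omega)=\bigl(c_1^2,\ c_2,\ c_1\cdot[\omega],\ [\omega]^2,\ b_1\bigr).
\]
The first theorem of their paper, \cite[Theorem~1.6]{DHN26}, says that KB Luttinger surgery can change $\kappa$. Its precise form is \cite[Theorem~6.1]{DHN26}, which is the case $(a,b)=(rm,n)$, with $m>n>0$ and $r\in\{2,3\}$, of the following statement.

\begin{theorem}\label{thm:main}
Let $a>b>0$ be integers. There are closed integral symplectic four-manifolds $(X_1,\omega_1)$ and $(X_2,\omega_2)$ with the following properties.
\begin{enumerate}[nosep]
\item $(X_1,\omega_1)$ is obtained from $(X_2,\omega_2)$ by one KB Luttinger surgery.
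\item $(X_1,\omega_1)$ is minimal and has $\kappa=1$.
\item $(X_2,\omega_2)$ is not minimal and has $\kappa=2$.
\item $\widetilde{\mathcal A}(X_1,\omega_1)=\widetilde{\mathcal A}(X_2,\omega_2)=(0,\,48,\,-2a,\,4ab,\,0)$.
\end{enumerate}
\end{theorem}

The idea is that the conic $z_0^2+z_1^2+z_2^2=0$ has no real points. It therefore survives surgery along the real Klein bottle in the one-point blowup $Y$ of $\CP^2$, and we can sum with $E(4)$ along it both before and after the surgery. The same conic detects the effect of the surgery: its class is divisible by two beforehand, and is not afterwards.

Several ingredients come from earlier work. The use of the real locus of $Y$ is taken from \cite[\S6]{DHN26}, as is the plan of playing a divisible canonical class against an exceptional sphere. Summing $E(4)$ with $\CP^2$ along a conic is a construction of Gompf \cite{Gom95}. Adaloglou and Evans \cite[\S3.1]{AE26} showed that KB Luttinger surgery turns $S^2\times S^2$ into $Y$, and our Lemma~\ref{lem:spin} is a weak form of the inverse operation. The test cycle in its proof is modeled on theirs and on that of \cite[Theorem~2.2]{Nem09}. Their argument uses the Liu--Ohta--Ono theorem and a Maslov index computation, whereas we intersect the cycle with the conic.

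Table~\ref{tab} compares the two proofs of the theorem. Ours uses no lemma of \cite{DHN26}. It uses no gauge theory or pseudoholomorphic curve theory, beyond the fact that $\kappa$ is well defined, which the statement presupposes. The counting and homological non-triviality theorems of \cite{DHN26} are separate results and are not treated here.

\begin{table}[htbp]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{0.95\linewidth}{|l|X|X|}
\hline
\textbf{Step}&\textbf{In \cite{DHN26}}&\textbf{Here}\\\hline
Construction&Cyclic branched covers of degree $r=2,3$, followed by $r$ surgeries&One symplectic sum and one surgery\\\hline
Surgery on $Y$&Identified using \cite{AE26}&A mod-two intersection count\\\hline
Numerical data&Branched cover formulas, Rokhlin's result on $b_1$, and invariance under surgery&Mayer--Vietoris along a lens space, giving the identity \eqref{eq:class}\\\hline
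$\kappa(X_2)=2$&Classification in $\kappa=-\infty$ and the light cone lemma&The same identity\\\hline
\end{tabularx}
\caption{The two proofs.}\label{tab}
\end{table}

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:local} recalls the surgery and shows that it makes $Y$ spin. Section~\ref{sec:sum} computes the invariants of the symplectic sums and proves Theorem~\ref{thm:main}. Throughout, we fix integers $a>b>0$, and a surface, its homology class and the Poincar\'e dual class share one symbol.

\section{KB Luttinger surgery on the one-point blowup}\label{sec:local}

In this section, we describe the surgery and carry it out in one explicit example.

\subsection{The surgery}

We follow \cite[\S2]{Nem09}; see also \cite[\S2]{AE26}. Write a Lagrangian Klein bottle $L$ as the quotient of $(\RR/2\pi\ZZ)^2$ by $(\phi,\psi)\sim(\phi+\pi,-\psi)$, and let $\gamma=\{\phi=0\}$ be a fiber of the circle bundle $L\to S^1$. Let $N\subset T^*L$ be a thin closed Weinstein neighborhood and $C$ the closure of its complement. With $\theta$ the angle in the cotangent fibers, $\partial N$ has coordinates $(\phi,\psi,\theta)\sim(\phi+\pi,-\psi,-\theta)$. {\bf KB Luttinger surgery} reglues $N$ to $C$ by
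\[
f(\phi,\psi,\theta)=(\phi,\psi+\theta,\theta).
\]
The manifold $C\cup_fN$ has a symplectic form that equals the original one on $C$.

Let $\mu=\{\phi=\psi=0\}$ be the meridian of $L$ and let $\gamma'=\{\phi=\theta=0\}$ be the push-off of $\gamma$. Since $f(\mu)$ is homologous to $\mu+\gamma'$ in $\partial C$,
\begin{equation}\label{eq:meridian}
\text{the cycle $\mu+\gamma'\subset\partial C$ bounds in the reglued copy of $N$.}
\end{equation}

\subsection{The real Klein bottle and the conic}

Realize the blowup of $\CP^2$ at $p=[1:0:0]$ as
\[
Y=\{([z_0:z_1:z_2],[w_1:w_2])\in\CP^2\times\CP^1: z_1w_2=z_2w_1\},
\]
with line class $H$ and exceptional curve $E$. Give it the K\"ahler form $\omega_Y=b\,\omega_{\CP^2}+(a-b)\,\omega_{\CP^1}$, where the Fubini--Study forms give lines area one. Then $[\omega_Y]=aH-(a-b)E$. Complex conjugation is anti-symplectic, so the real locus $L\subset Y$ is Lagrangian. It is $\RP^2$ blown up at a point, that is, a Klein bottle, fibered in circles over $\RP^1$.

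Let $Q\subset Y$ be the conic $\{z_0^2+z_1^2+z_2^2=0\}$, and let $B$ be the fiber of $Y\to\CP^1$ over $[1:i]$. These are symplectic spheres in the classes $2H$ and $H-E$, so
\begin{equation}\label{eq:QB}
Q^2=4,\qquad Q\cdot B=2,\qquad B^2=0,\qquad \operatorname{area}(Q)=2a,\qquad \operatorname{area}(B)=b.
\end{equation}
Neither meets $L$, and $Q$ does not meet $E$. Let $(Z,\omega_Z)$ be the result of KB Luttinger surgery along $L$, with $N$ disjoint from $Q\cup B$. Then $Q$ and $B$ are also symplectic spheres in $Z$, and they satisfy \eqref{eq:QB} there.

\begin{lemma}\label{lem:spin}
The manifold $Z$ is simply connected and spin, and $b_2(Z)=2$.
\end{lemma}

\begin{proof}
We use two complex curves in $Y$.
\begin{itemize}[nosep]
\item Let $\ell$ be a non-real line that misses $p$. It meets $L$ transversally at its unique real point, and $\ell\cdot Q=2$. For thin $N$, the part $\ell\cap C$ is a disk whose boundary is a meridian $\mu$.
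\item The fiber $\{z_2=0\}$ of $Y\to\CP^1$ is cut into two disks by its real circle, which we take as $\gamma$. It meets $Q$ transversally at $[\pm i:1:0]$, once in each disk. Let $D$ be one of the disks. For thin $N$, the part $D\cap C$ is a disk whose boundary is homologous to $\gamma'$ in $\partial C$.
\end{itemize}
For the last assertion, note that $D$ leaves $L$ in the direction $\pm J\dot\gamma$, where $J$ is the complex structure. In $T^*L$ this is the direction of the covector $\pm\omega_Y(J\dot\gamma,\cdot)$, which is nonzero on $\dot\gamma$. So $\theta$ stays in a half-circle along the boundary of $D\cap C$, and this curve is homotopic to $\gamma'$.

Since $Y$ is simply connected, $\pi_1(C)$ is normally generated by $\mu$, which bounds $\ell\cap C$. Hence $\pi_1(C)=1$. The core of the reglued $N$ has codimension two, so $\pi_1(Z)=1$ as well. As $\chi(Z)=\chi(Y)=4$, we get $H_2(Z;\ZZ)\cong\ZZ^2$. By \eqref{eq:QB}, the intersection form is indefinite.

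By \eqref{eq:meridian}, the union of $\ell\cap C$ and $D\cap C$ can be closed up to a mod-two cycle in $Z$ by adding a chain in the reglued $N$. That chain misses $Q$, so the cycle has intersection number $2+1\equiv1\pmod 2$ with $Q$. Thus $Q$ is not divisible by two in $H_2(Z;\ZZ)$.

If the intersection form of $Z$ were odd, it would be $\langle1\rangle\oplus\langle-1\rangle$. The only integer solutions of $x^2-y^2=4$ are $(\pm2,0)$, so $Q$ would be divisible by two. The form is therefore even, and the simply connected manifold $Z$ is spin.
\end{proof}

\section{Symplectic sums with the elliptic surface $E(4)$}\label{sec:sum}

In this section, $(V,\omega_V)$ is any closed simply connected symplectic four-manifold with $b_2=2$ that contains symplectic spheres $Q$ and $B$ satisfying \eqref{eq:QB}. Both $Y$ and $Z$ are of this kind, so one computation covers both sides of the surgery.

\subsection{The sum along the conic}

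Let $M=E(4)\to\CP^1$ be the Weierstrass elliptic surface $y^2=x^3+g(t)$, where $g$ has degree $24$ and simple roots. It is a smooth simply connected projective surface with irreducible fibers. Its fiber class $F$ and zero section $S$ satisfy
\[
F^2=0,\quad S\cdot F=1,\quad S^2=-4,\quad K_M=2F,\quad \chi(M)=48,\quad\sigma(M)=-32;
\]
see \cite{Mir89} and \cite[Chapter~3]{GS99}. In particular, $M$ is spin.

The divisor $bS+4(a+b)F$ has square $4b^2+8ab>0$, degree $4a$ on $S$, and degree $b$ on a fiber. Any other irreducible curve meets $F$ positively and $S$ non-negatively, so the divisor has positive degree on it too. By the Nakai--Moishezon criterion \cite[Theorem~V.1.10]{Har77}, the divisor is ample. Hence $M$ has a K\"ahler form with
\begin{equation}\label{eq:omegaM}
[\omega_M]=\tfrac b2\,S+2(a+b)F,\qquad\operatorname{area}(S)=2a.
\end{equation}

The spheres $S\subset M$ and $Q\subset V$ have equal areas and opposite squares, so we can form their {\bf symplectic sum} \cite{Gom95,MW94}. We use it in the form inverse to the symplectic cut \cite{Ler95}. Let $\pi:P\to S^2$ be the circle bundle of Euler number $4$, with connection form $\alpha$, and let $\eta$ be an area form on $S^2$ of total area $2a$. For small $\epsilon$, the form $\pi^*\eta+d(s\alpha)$ on $P\times(-\epsilon,\epsilon)$ is symplectic. By the symplectic neighborhood theorem, the two components of $\{s\neq0\}$ are symplectomorphic to punctured tubular neighborhoods of $S$ and of $Q$. Gluing in this neck gives a closed symplectic manifold $X(V)$ containing the lens space $P$, with
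\begin{equation}\label{eq:pieces}
X(V)\setminus P=(M\setminus S,\omega_M)\sqcup(V\setminus Q,\omega_V).
\end{equation}
Smoothly, one removes disk bundle neighborhoods $\nu_S$ and $\nu_Q$ and identifies the boundaries by the restriction of an orientation-reversing bundle isomorphism $\nu_S\to\nu_Q$.

\subsection{The invariants of the sum}

The class $Q-2B$ has zero intersection with $Q$, so it is represented by an integral cycle $G$ in $V\setminus Q$. Fix any such cycle and regard it as a cycle in $X(V)$.

\begin{proposition}\label{prop:sum}
Let $\omega$ and $K$ be the symplectic form and the canonical class of $X=X(V)$. Then
\begin{equation}\label{eq:class}
[\omega]=(a+b)K-aG\qquad\text{in }H^2(X;\RR).
\end{equation}
The form $\omega$ is integral, and $\widetilde{\mathcal A}(X,\omega)=(0,48,-2a,4ab,0)$. If $V$ is spin, then so is $X$.
\end{proposition}

\begin{proof}
By \eqref{eq:QB}, the classes $Q,B$ form a basis of $H^2(V;\RR)$ and $\sigma(V)=0$. Adjunction gives $K_V\cdot Q=-6$ and $K_V\cdot B=-2$. Together with the areas in \eqref{eq:QB}, this yields
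\[
K_V=-Q-B,\qquad[\omega_V]=\tfrac b2\,Q+(a-b)B.
\]
The class $S$ restricts to zero on $M\setminus S$, and $Q$ restricts to zero on $V\setminus Q$. By \eqref{eq:omegaM} and \eqref{eq:pieces}, the three classes in \eqref{eq:class} therefore restrict as follows:
\[
\begin{array}{c|ccc}
&[\omega]&K&G\\\hline
M\setminus S&2(a+b)F&2F&0\\
V\setminus Q&(a-b)B&-B&-2B
\end{array}
\]
So \eqref{eq:class} holds on both pieces. Since $H^1(P;\RR)=0$, the Mayer--Vietoris sequence shows that it holds on $X$. In particular, $\omega$ is integral.

Because $P$ is a rational homology sphere, Mayer--Vietoris also gives $b_1(X)=b_1(M)+b_1(V)=0$. Additivity of the Euler characteristic and of the signature gives
\[
\chi(X)=48+4-2\chi(S^2)=48,\qquad\sigma(X)=\sigma(M)+\sigma(V)=-32,\qquad K^2=2\chi(X)+3\sigma(X)=0.
\]
Computing in $V$, we find $G^2=-4$ and $K\cdot G=-2$. Now \eqref{eq:class} gives
\[
K\cdot[\omega]=2a,\qquad[\omega]^2=4a(a+b)-4a^2=4ab.
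\]

Finally, suppose that $V$ is spin. The disk bundles $\nu_S$ and $\nu_Q$ are simply connected, so each has only one spin structure. The gluing map extends to a diffeomorphism between them, and hence it matches the spin structures that $M$ and $V$ induce on their boundaries. The spin structures on $M\setminus\nu_S$ and $V\setminus\nu_Q$ thus glue to one on $X$.
\end{proof}

\subsection{The change of Kodaira dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $X_2=X(Y)$ and $X_1=X(Z)$. Since $Y$ and $Z$ agree near $Q$, we can use the same neck for both sums, and keep it away from $N$. Then $X_1$ is the result of KB Luttinger surgery along $L\subset Y\setminus Q\subset X_2$. Lemma~\ref{lem:spin} and Proposition~\ref{prop:sum} show that both manifolds are integral and have the stated extended Auroux data.

They also show that $X_1$ is spin. It therefore has no class of square $-1$ and is minimal. Since $K^2=0$ and $K\cdot[\omega_1]=2a>0$, we have $\kappa(X_1,\omega_1)=1$.

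The manifold $X_2$ is not minimal, because it contains the exceptional sphere $E\subset Y\setminus Q$, of area $a-b$. In $Y$ we have $Q-2B=2E$, so we may take $G=2E$. Blow down $E$ to obtain $(W,\omega_W)$, and identify $H^2(W;\RR)$ with $E^\perp\subset H^2(X_2;\RR)$. Write $K$ for the canonical class of $X_2$. The blowup formulas and \eqref{eq:class} give
\[
K_W=K-E,\qquad K_W^2=1,\qquad[\omega_W]=[\omega_2]+(a-b)E=(a+b)K_W.
\]
An exceptional sphere in $W$ would pair to $-1$ with $K_W$ by adjunction, and so would have negative area. Hence $W$ is minimal. Since $K_W^2>0$ and $K_W\cdot[\omega_W]=a+b>0$, we conclude that $\kappa(X_2,\omega_2)=2$.
\end{proof}

\begin{remark}
The minimal model $W$ is smoothly the sum of $E(4)$ and $\CP^2$ along a section and a conic. This is Gompf's manifold $W_{4,1}$ \cite{Gom95}, the rational blowdown of one section of $E(4)$; see also \cite{Lee09}.
\end{remark}

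\begin{thebibliography}{DHN26}
\setlength{\itemsep}{0pt}

\bibitem[AE26]{AE26} N.~Adaloglou and J.~D. Evans. Lagrangian Klein bottles in $S^2\times S^2$. \emph{Comment. Math. Helv.}, 2026. arXiv:2410.07782.

\bibitem[Aur05]{Aur05} D.~Auroux. Some open questions about symplectic 4-manifolds, singular plane curves and braid group factorizations. In \emph{European Congress of Mathematics}, 23--40. Eur. Math. Soc., 2005.

\bibitem[ADK03]{ADK03} D.~Auroux, S.~K. Donaldson, and L.~Katzarkov. Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves. \emph{Math. Ann.} 326:185--203, 2003.

\bibitem[DHN26]{DHN26} X.~Dai, B.~Hao, and S.~Ning. Geography of Klein bottle Luttinger surgery. arXiv:2611.23681, 2026.

\bibitem[Gom95]{Gom95} R.~E. Gompf. A new construction of symplectic manifolds. \emph{Ann. of Math.} 142:527--595, 1995.

\bibitem[GS99]{GS99} R.~E. Gompf and A.~I. Stipsicz. \emph{4-manifolds and Kirby calculus}. Amer. Math. Soc., 1999.

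\bibitem[Har77]{Har77} R.~Hartshorne. \emph{Algebraic geometry}. Springer, 1977.

\bibitem[HL12]{HL12} C.-I. Ho and T.-J. Li. Luttinger surgery and Kodaira dimension. \emph{Asian J. Math.} 16:299--318, 2012.

\bibitem[Iid26]{Iid26} N.~Iida. On Auroux's Luttinger-surgery uniqueness question. arXiv:2609.29561, 2026.

\bibitem[Lee09]{Lee09} Y.~Lee. Complex structure on the rational blowdown of sections in $E(4)$. arXiv:0905.3705, 2009.

\bibitem[Ler95]{Ler95} E.~Lerman. Symplectic cuts. \emph{Math. Res. Lett.} 2:247--258, 1995.

\bibitem[Li06]{Li06} T.-J. Li. Symplectic 4-manifolds with Kodaira dimension zero. \emph{J. Differential Geom.} 74:321--352, 2006.

\bibitem[Lut95]{Lut95} K.~M. Luttinger. Lagrangian tori in $\RR^4$. \emph{J. Differential Geom.} 42:220--228, 1995.

\bibitem[MW94]{MW94} J.~D. McCarthy and J.~G. Wolfson. Symplectic normal connect sum. \emph{Topology} 33:729--764, 1994.

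\bibitem[Mir89]{Mir89} R.~Miranda. \emph{The basic theory of elliptic surfaces}. ETS Editrice, Pisa, 1989.

\bibitem[Nem09]{Nem09} S.~Nemirovski. The homology class of a Lagrangian Klein bottle. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 73(4):37--48, 2009. arXiv:math/0106122.

\bibitem[She09]{She09} V.~V. Shevchishin. Lagrangian embeddings of the Klein bottle and the combinatorial properties of mapping class groups. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 73(4):153--224, 2009.

\end{thebibliography}
\end{document}
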